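\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\btheta}{\bm{\theta}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{On Equilibria in Three-Layer Data Markets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the data market of Fallah, Jordan, Makhdoumi, and Malekian, a user trades her data for the services of $K$ platforms, which add noise and resell it to a buyer. Their main theorem says that, if the user cares enough about privacy, an equilibrium exists when the buyer's valuation is high and when it is low. In the first case every platform enters, and in the second only the low-cost ones do. The user gets no surplus, while the buyer gets some as soon as two platforms compete. We give a short, self-contained proof. Once noise levels are replaced by precisions, every stage of the game is governed by the increments of the function $x/(1+x)$. The hardest step is to show that no platform profits from pushing out its rivals. It reduces to the observation that doing so requires giving up more than half of one's precision. Our privacy threshold is explicit and linear in $K$. It also depends on how informative the platforms' data are, and we show that it must.
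\end{abstract}

\section{Introduction}

A platform that resells personal data has two parties to satisfy. The buyer pays more for accurate data, and the user stays only if the data are noisy enough. When several platforms face the same user and the same buyer, each platform's choice of noise affects both the price of its rivals' data and the user's willingness to deal with those rivals.

\citet{FJMM}, henceforth FJMM, model this situation as a four-stage game. Their Theorem~1 establishes that equilibria exist and shows that the gains from competition go to the buyer. In this paper, we prove that theorem by an elementary argument. The whole proof is in Appendix~\ref{app:proofs}, and it assumes none of their results.

\subsection{The model and main results}

Platforms first decide whether to enter and how much noise to add. The user then picks the platforms she shares with, these platforms post prices, and the buyer makes its purchases. The user weighs leaked information by $\alpha$, and the buyer weighs it by $\beta$.

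\paragraph*{Equilibrium characterization:} The proof in FJMM writes leaked information as a quadratic form in an inverse covariance matrix. It derives monotonicity and two kinds of submodularity in separate lemmas, and locates equilibria on the boundaries of certain regions of noise levels. It must then rule out a platform adding noise so that the user drops some of its rivals. For each number of surviving rivals, it solves a quadratic equation for the best such deviation and estimates the resulting expression in radicals.

Two observations shorten this route. First, a platform's signal has a precision, and the leaked information is $x/(1+x)$, where $x$ is the total precision sold. One identity for the increments of this function replaces the matrix calculations and the structural lemmas. Second, when the identity is applied to the user's decision to drop $r$ rivals, the number $r$ cancels. What remains says that the deviator has cut its precision by more than half, and such a signal earns less than the equilibrium price even as a monopoly. We therefore never have to find the best deviation or determine which rivals survive it. The same argument covers high and low $\beta$.

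\paragraph*{The privacy threshold:} The theorem asserts its conclusions for all $\alpha$ above some threshold $\bar\alpha$. Our threshold depends on $K$ and on the correlations between the platforms' data and the buyer's target. In the discussion after the theorem, FJMM add that one can take $\bar\alpha=(K+1)^2/8$. This additional claim is incorrect: Appendix~\ref{app:threshold} shows that no function of $K$ alone will do.

\subsection{Related literature}

The closest work is FJMM, which contains the only earlier proof known to us. Besides the model and the theorem, we take from it the order of the backward induction, the candidate equilibrium, and the insight that excluding rivals is the deviation that matters. The lattice of the user's optimal choices, the idea of reducing noise slightly to remove her surplus, and the ceiling $\beta/(2\alpha)$ on prices also appear there. Our contribution is the reduction of the game to precisions, the treatment of exclusion and entry, and the corrected threshold.

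Our tools are standard. That precisions add under Gaussian updating is classical \citep{DeGroot}, as is the fact that the maximizers of a supermodular function form a lattice \citep{Topkis}. The pricing stage is a special case of the game of \citet{BNP}, who show that sellers facing one submodular buyer earn their marginal contributions. Our argument for that stage follows their Lemma~7. We reprove each of these facts in the form we need.

More broadly, the economics of the theorem is related to \citet{AMMO}, where correlation among data sources depresses data prices, and to \citet{Ichihashi}, where competition among intermediaries does little for consumers.

Section~\ref{sec:model} sets out the model and introduces precisions. Section~\ref{sec:prelim} solves the last three stages and shows that the user has no surplus. Section~\ref{sec:main} presents the theorem, and Section~\ref{sec:conclusion} concludes. Proofs are in Appendix~\ref{app:proofs}. Appendix~\ref{app:ext} contains further results that the proof does not use.

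\section{Model}\label{sec:model}

We recall the model of FJMM, using sets in place of their binary vectors. The user's data is $\btheta\sim\mathcal N(0,\mathbb I_d)$. Platform $i\in[K]=\{1,\dots,K\}$ is interested in $\bx_i^\top\btheta$ and the buyer in $\by^\top\btheta$, where $\bx_i$ and $\by$ are known unit vectors. Let $\gamma_i=\bx_i^\top\by$. All noise terms below are independent of one another and of $\btheta$. The game has four stages:
\begin{enumerate}
\item Simultaneously, each platform either stays out or enters with a noise level $\sigma_i\in[0,\infty)$. Let $E$ be the set of entrants.
\item The user shares with a set $S\subseteq E$. Each $i\in S$ observes $s_i=\bx_i^\top\btheta+\mathcal N(0,1)$.
\item Simultaneously, each $i\in S$ posts a price $p_i$ for the signal $\tilde s_i=s_i+\mathcal N(0,\sigma_i^2)$.
\item The buyer purchases from a set $B\subseteq S$.
\end{enumerate}

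\subsection{Utility functions}

Information is measured by the reduction in variance. A platform's service is worth $1-\mathrm{Var}(\bx_i^\top\btheta\mid s_i)=1/2$, both to the user and to the platform. The information revealed to the buyer is
\[
\I(B)=1-\mathrm{Var}\big(\by^\top\btheta\mid(\tilde s_i)_{i\in B}\big).
\]
A platform that stays out gets zero. The user, the buyer, and an entrant $i$ with cost $c_i\ge0$ get
\[
\U_{\rm user}=\frac{|S|}{2}-\alpha\I(B),\qquad
\U_{\rm buyer}=\beta\I(B)-\sum_{i\in B}p_i,\qquad
\U_i=\tfrac12\mathbf 1_{\{i\in S\}}+p_i\mathbf 1_{\{i\in B\}}-c_i,
\]
where we allow any $\alpha,\beta>0$. Platform $i$ is \emph{high-cost} if $c_i>1/2$ and \emph{low-cost} otherwise. We maintain the two assumptions of FJMM throughout.

\begin{assumption}\label{as:1}
For all $i\ne j$, we have $(\bx_i-\gamma_i\by)^\top(\bx_j-\gamma_j\by)=0$.
\end{assumption}

\begin{assumption}\label{as:2}
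Without added noise, the user shares with no one. That is, if all $\sigma_i$ are zero, then $|S|/2<\alpha\I(S)$ for every nonempty $S\subseteq[K]$.
\end{assumption}

\subsection{Revealed Information Properties}

Define the \emph{precision} of a platform and of a set of platforms by
\[
z_i=\frac{\gamma_i^2}{2+\sigma_i^2-\gamma_i^2},\qquad z(S)=\sum_{i\in S}z_i .
\]

\begin{lemma}[precisions add]\label{lem:precision}
For every set $B$, we have $\I(B)=f(z(B))$, where $f(x)=x/(1+x)$.
\end{lemma}

Adding precision $t>0$ to an existing amount $w\ge0$ therefore reveals the extra information
\begin{equation}\label{eq:delta}
\Delta(w,t):=f(w+t)-f(w)=\frac{t}{(1+w)(1+w+t)}.
\end{equation}
This is strictly increasing in $t$ and strictly decreasing in $w$. In particular, $\Delta(w,t)\le f(t)<t$.

From now on we write $A=2\alpha$. Assumption~\ref{as:2} forces $\gamma_i\neq0$, so choosing $\sigma_i$ amounts to choosing $z_i\in(0,\bar z_i]$, where $\bar z_i=\gamma_i^2/(2-\gamma_i^2)$. It also gives $\bar z_i>f(\bar z_i)>1/A$, so the precision $1/A$ is always available.

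\section{Preliminary Equilibrium Characterization}\label{sec:prelim}

As in FJMM, an \emph{equilibrium} is a subgame perfect equilibrium in pure strategies, with ties resolved in the platforms' favor: an indifferent user or buyer picks an optimal set with the most platforms. We work backward from the last stage.

\paragraph*{Buyer and price equilibrium:} A signal is worth least to the buyer when it is bought last. Its seller can always collect that amount, and cannot collect more if all the other signals are sold.

\begin{proposition}\label{prop:price}
Once $S$ is chosen, the remaining subgame has exactly one equilibrium outcome: $B=S$ and
\[
p_i=\beta\,\Delta\big(z(S\setminus\{i\}),z_i\big)\quad\text{for all }i\in S.
\]
The buyer's utility is zero if $|S|\le1$ and strictly positive if $|S|\ge2$.
\end{proposition}

\paragraph*{User equilibrium:} Since everything she shares is sold, the user maximizes
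\[
u(S)=\frac{|S|}{2}-\alpha f(z(S))\quad\text{over }S\subseteq E.
\]

\begin{lemma}\label{lem:user}
For any entrants and precisions:
\begin{enumerate}
\item[(i)] The maximizers of $u$ are closed under union and intersection. Hence there is a smallest one and a largest one, and the user chooses the largest.
\item[(ii)] No platform is paid more than $\beta/A$.
\item[(iii)] The user shares with every entrant whose precision is at most $1/A$.
\end{enumerate}
\end{lemma}

\paragraph*{Platform equilibrium:} The outcome after each first-stage profile is now determined, and only the platforms' choices of entry and precision remain.

\begin{proposition}\label{prop:zero}
In every equilibrium, the user shares with all entrants and $u(E)=0$.
\end{proposition}

The reason is that a user with positive surplus has a platform that belongs to all of her optimal sets and still adds noise. That platform can raise its precision a little without changing her choice.

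\section{Equilibrium Characterization with $K$ Platforms}\label{sec:main}

The following is Theorem~1 of FJMM, with explicit thresholds.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:1} and~\ref{as:2}, let
\[
\alpha\ \ge\ \bar\alpha:=\max\Big\{\frac{4K}{3},\ \frac{K-1}{2}+\max_{i}\frac{1}{\gamma_i^2}\Big\},
\]
and let $\bar\beta$ and $\underline\beta$ be any positive numbers such that, for every high-cost platform $i$,
\[
\bar\beta>\frac{2\alpha(2\alpha-1)}{2\alpha-K}\Big(c_i-\frac12\Big)
\qquad\text{and}\qquad
\underline\beta<2\alpha\Big(c_i-\frac12\Big).
\]
\begin{itemize}
\item For $\beta\ge\bar\beta$, the game has an equilibrium, and in every equilibrium all platforms enter.
\item For $\beta\le\underline\beta$, the game has an equilibrium, and in every equilibrium the entrants are exactly the low-cost platforms.
\end{itemize}
In all these equilibria, the user's utility is zero, the buyer purchases from every entrant, and the buyer's utility is strictly positive if and only if at least two platforms enter.
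\end{theorem}

As in the proof of FJMM, $\bar\beta$ depends on $\alpha$. By Lemma~\ref{lem:user}(ii), this cannot be avoided when some platform is high-cost.

The theorem rests on two lemmas, both stated for $\alpha\ge\bar\alpha$. Put
\[
\tau_n=\frac1{A-n}\quad(0\le n\le K),\qquad
\pi_n=\Delta\big((n-1)\tau_n,\tau_n\big)=\frac{A-n}{A(A-1)}\quad(1\le n\le K).
\]
As $n$ grows, $\tau_n$ increases and $\pi_n$ decreases. The second term of $\bar\alpha$ says exactly that $\tau_K\le\bar z_i$ for all $i$, so every platform can choose any $\tau_n$. Since $f(n\tau_n)=n/A$,
\begin{equation}\label{eq:sign}
u(S)\text{ has the same sign as }n\tau_n-z(S),\quad\text{where } n=|S|.
\end{equation}
Thus $\tau_n$ is the common precision at which $n$ platforms leave the user with no surplus.

\begin{lemma}[exclusion does not pay]\label{lem:exclusion}
Suppose $n\ge1$ platforms enter, each with precision $\tau_n$. Then the user shares with all of them, each is paid $\beta\pi_n$, and none can obtain a higher payment by changing its precision.
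\end{lemma}

To see why, note that excluding rivals costs a platform more than half of its precision. On the other hand, when $\alpha$ is large, $f$ is nearly linear on the relevant range, so removing rivals adds little to the price of each unit of precision.

\begin{lemma}[entry]\label{lem:entry}
In any equilibrium, a platform that stays out could enter, receive the user's data, and be paid at least $\beta\pi_K$.
\end{lemma}

A platform that considers entering can thus count on a payment of $\beta\pi_K$ and can never exceed $\beta/A$. The conditions on $\beta$ in Theorem~\ref{thm:main} ensure that both amounts lead to the same entry decision.

\section{Conclusion}\label{sec:conclusion}

We have derived the equilibrium theorem for three-layer data markets from the identity~\eqref{eq:delta}. Its monotonicity determines the prices and the user's choice, and its product form rules out the exclusion of rivals. We have not treated the nonlinear utilities or the regulations that FJMM also study. A natural question is what mixed equilibria look like in the markets of Appendix~\ref{app:threshold}, which have no pure ones.

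\appendix

\section{Missing Proofs}\label{app:proofs}

\subsection*{Proof of Lemma~\ref{lem:precision}}

Let $Y=\by^\top\btheta$. Then $\tilde s_i=\gamma_iY+\xi_i$, where $\xi_i$ is $(\bx_i-\gamma_i\by)^\top\btheta$ plus the two noise terms. The vectors $\bx_i-\gamma_i\by$ are orthogonal to $\by$ and, by Assumption~\ref{as:1}, to one another. Hence $Y$ and the $\xi_i$ are independent centered Gaussians, and $\xi_i$ has variance $v_i=2+\sigma_i^2-\gamma_i^2$. The posterior density of $Y$ at $q$ is proportional to
\[
\exp\Big(-\frac{q^2}{2}-\sum_{i\in B}\frac{(\tilde s_i-\gamma_iq)^2}{2v_i}\Big).
\]
The coefficient of $-q^2/2$ in the exponent is $1+z(B)$, so the posterior variance is $1/(1+z(B))$. $\blacksquare$

\subsection*{Proof of Proposition~\ref{prop:price}}

Let $m_i>0$ be the stated price. By~\eqref{eq:delta}, adding $i$ to any bundle raises its value to the buyer by at least $m_i$, so platform $i$ sells at any price below $m_i$. In equilibrium it therefore earns at least $m_i$. Thus $B=S$ and $p_i\ge m_i$ for all $i$. Since the buyer does not prefer $S\setminus\{i\}$, we also have $p_i\le m_i$.

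Conversely, at the prices $m_i$, adding a platform never hurts the buyer. So $S$ is optimal, and each $S\setminus\{i\}$ ties with it. If $i$ raises its price, every bundle containing $i$ becomes strictly worse than $S\setminus\{i\}$, and $i$ sells nothing. If $i$ lowers its price, it earns less.

Finally, \eqref{eq:delta} gives $m_i\le\beta z_i/(1+z(S))$, with equality if and only if $S=\{i\}$. These upper bounds sum to $\beta f(z(S))$, which proves the claim about the buyer's utility. $\blacksquare$

\subsection*{Proof of Lemma~\ref{lem:user}}

(i) By~\eqref{eq:delta}, adding $S\setminus T$ to $T$ reveals no more information than adding it to $S\cap T$. Hence $u(S\cup T)+u(S\cap T)\ge u(S)+u(T)$. If $S$ and $T$ are maximizers, so are $S\cup T$ and $S\cap T$.

(ii) If the user chooses $S$ and $i\in S$, then $0\le u(S)-u(S\setminus\{i\})=1/2-\alpha p_i/\beta$.

(iii) Adding such an entrant to any set raises $u$ by more than $1/2-\alpha z_i\ge0$. $\blacksquare$

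\subsection*{Proof of Proposition~\ref{prop:zero}}

An entrant without the user's data gets $-c_i$. By Lemma~\ref{lem:user}(iii), it would get at least $1/2-c_i$ with precision $1/A$. So the user chooses $E$, and $u(E)\ge u(\emptyset)=0$.

Suppose $u(E)>0$, and let $M$ be the smallest maximizer. Since $u(M)>0$, Assumption~\ref{as:2} gives some $i\in M$ with $z_i<\bar z_i$. Let $i$ raise its precision by a small $\varepsilon>0$. The sets that omit $i$ do not contain $M$, so they were strictly worse than $E$ and remain so. Each set $T$ that contains $i$ loses $\alpha\Delta(z(T),\varepsilon)$, and this loss is smallest for $T=E$. Hence the user still chooses $E$, while the price of $i$ strictly increases. This contradicts equilibrium. $\blacksquare$

\subsection*{Proof of Lemma~\ref{lem:exclusion}}

Write $\tau=\tau_n$. A set of $k\le n$ entrants has precision $k\tau\ge k\tau_k$. By~\eqref{eq:sign}, $u\le0$ on all sets and $u(E)=0$. So the user chooses $E$, and each entrant is paid $\beta\pi_n$.

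Let platform $i$ switch to precision $t$, and let $S$ be the user's new choice. We may assume $i\in S$, since otherwise $i$ is paid nothing. Then $t\le\tau$, because $t>\tau$ makes $u$ negative on every set containing $i$. If $S=E$, the payment is $\beta\Delta((n-1)\tau,t)\le\beta\pi_n$.

Otherwise the user drops $r\ge1$ rivals, and $u(E)<u(S)$. By~\eqref{eq:delta}, this reads
\[
\frac rA<\Delta\big(z(S),r\tau\big)=\frac{r\tau}{(1+z(S))(1+z(E))}.
\]
Cancel $r$, and use $z(S)\ge t$ and $A\tau=1+n\tau$, to obtain
\[
(1+t)\big(1+t+(n-1)\tau\big)<1+n\tau,\qquad\text{and hence}\qquad
t<\frac{\tau}{2+(n-1)\tau}=\frac1{2A-n-1}.
\]
The payment is therefore at most $\beta f(t)<\beta/(2A-n)$. This is less than $\beta\pi_n$, because $n\le K\le 3A/8$ gives
\[
(A-n)(2A-n)\ge\tfrac58\cdot\tfrac{13}8\,A^2>A(A-1).\qquad\blacksquare
\]

\subsection*{Proof of Lemma~\ref{lem:entry}}

Let $n=|E|<K$. By Proposition~\ref{prop:zero} and~\eqref{eq:sign}, $u\le0$ on all subsets of $E$, and $z(E)=n\tau_n\le n\tau_{n+1}$. Let $i\notin E$ enter with precision $\tau_{n+1}$. Then $u(E\cup\{i\})\ge0$ by~\eqref{eq:sign}, so some maximizer contains $i$, and hence the largest one does. The other platforms in it have total precision at most $n\tau_{n+1}$. So $i$ is paid at least $\beta\Delta(n\tau_{n+1},\tau_{n+1})=\beta\pi_{n+1}\ge\beta\pi_K$. $\blacksquare$

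\subsection*{Proof of Theorem~\ref{thm:main}}

Let $E^*$ be $[K]$ in the first case and the set of low-cost platforms in the second. In both cases,
\begin{equation}\label{eq:split}
\frac12-c_i+\beta\pi_K>0\quad\text{for }i\in E^*,\qquad
\frac12-c_i+\frac\beta A<0\quad\text{for }i\notin E^*.
\end{equation}
By Lemma~\ref{lem:user}(ii), a platform outside $E^*$ gets negative utility from entering, whatever the others do.

For existence, let the members of $E^*$ enter with precision $\tau_n$, where $n=|E^*|$, and let the others stay out. By Lemma~\ref{lem:exclusion}, each entrant gets $1/2-c_i+\beta\pi_n$ and cannot do better with another precision. This utility is positive because $\pi_n\ge\pi_K$, so no entrant wants to leave. No other platform wants to enter, and the profile is an equilibrium.

Now take any equilibrium. No platform outside $E^*$ enters, and by Lemma~\ref{lem:entry} and~\eqref{eq:split}, no member of $E^*$ stays out. So $E=E^*$. Proposition~\ref{prop:zero} shows that the user shares with all of $E^*$ and gets zero, and Proposition~\ref{prop:price} gives the claims about the buyer. $\blacksquare$

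\section{Extensions and Additional Results}\label{app:ext}

\subsection{Extension to intermediate values of $\beta$}

The proof of Theorem~\ref{thm:main} uses the hypothesis on $\beta$ only through~\eqref{eq:split}. It therefore applies whenever $\alpha\ge\bar\alpha$ and $\beta$ lies outside the intervals
\[
\Big[A\big(c_i-\tfrac12\big),\ \frac{A-1}{A-K}\,A\big(c_i-\tfrac12\big)\Big]\qquad\text{for high-cost }i.
\]
For such $\beta$ an equilibrium exists, and in every equilibrium the entrants are exactly the platforms with $\beta>A(c_i-1/2)$. The conclusions about the user and the buyer are unchanged.

\subsection{The privacy threshold}\label{app:threshold}

The first term of our threshold, $4K/3$, is below the value $(K+1)^2/8$ of FJMM for all $K\ge9$. For small $K$, their value can be too low for the equal-precision profile, which is also their candidate equilibrium. Take $K=3$, $\alpha=5/2$, and $\bx_i=\by$ for all $i$. Both assumptions hold, $\tau_3=1/2$, and $\pi_3=1/10$. If one platform switches to precision $1/8$, sharing with it and with zero, one, or two rivals gives the user $2/9$, $1/26$, or $3/17$, respectively. She drops both rivals, and the deviator's payment rises from $\beta/10$ to $\beta/9$.

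The second term of our threshold involves the $\gamma_i$. The next result shows that some such dependence is necessary, whatever candidate equilibrium one tries.

\begin{proposition}\label{prop:none}
For every $K\ge2$ and $\alpha>K$, there is a market with zero costs that satisfies Assumptions~\ref{as:1} and~\ref{as:2} and has no equilibrium for any $\beta>0$.
\end{proposition}

\noindent\emph{Proof:} Since $A>2K$, the $\tau_n$ are well defined, \eqref{eq:sign} holds, and $W:=K\tau_K$ satisfies $2\tau_1<W<1$. Let $\varepsilon>0$ be small, depending only on $K$ and $\alpha$. In $\mathbb R^2$, take $\bx_j=\by$ for $j\ge2$, and choose $\bx_1$ so that $\bar z_1=\tau_1+\varepsilon^2$. Assumption~\ref{as:1} is immediate. Assumption~\ref{as:2} follows from~\eqref{eq:sign}, because $\bar z_1>\tau_1$ and $\bar z_j=1>W$ for $j\ge2$.

Suppose there is an equilibrium. All platforms enter, since by Lemma~\ref{lem:user}(iii) each can secure $1/2$. By Proposition~\ref{prop:zero}, $u([K])=0$ and $u\le0$ on all sets. So $z([K])=W$ and $z_j\ge\tau_1$ for every $j$. Platform~1 is paid at most
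\begin{equation}\label{eq:before}
\beta\,\Delta(W-\tau_1-\varepsilon^2,\ \tau_1+\varepsilon^2).
\end{equation}
Let it switch to precision $\tau_1-\varepsilon$. Then
\[
u(\{1\})=\alpha f'(\tau_1)\,\varepsilon+O(\varepsilon^2),\qquad
u([K])=\alpha f'(W)\,\varepsilon+O(\varepsilon^2),
\]
and $u\le0$ on the sets that omit platform~1. Since $f'(\tau_1)>f'(W)>0$, the user keeps platform~1 and drops at least one rival. Platform~1 is now paid at least
\begin{equation}\label{eq:after}
\beta\,\Delta(W-2\tau_1,\ \tau_1-\varepsilon).
\end{equation}
At $\varepsilon=0$, \eqref{eq:after} strictly exceeds~\eqref{eq:before}. By continuity the deviation is profitable for small $\varepsilon$, a contradiction. $\blacksquare$

\end{document}
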